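\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lk}{lk}
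\DeclareMathOperator{\Aut}{Aut}

\title{Open Gromov-Witten Invariants of a Real Lagrangian Do Not Depend on the Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solomon defined open Gromov-Witten invariants of arbitrary genus for a Lagrangian submanifold $L\subset X$ of dimension $2$ or $3$ fixed by an anti-symplectic involution $\phi$, and proved that they are invariants of $(X,\omega,\phi)$. We prove that they depend only on $(X,\omega,L)$. For the disk, any two involutions fixing $L$ give the same numbers, with no assumption on the homology of $L$ or on Maslov indices. For every other domain, the numbers are zero. In dimension $3$, we also extend the disk invariants to Lagrangians with a much weaker symmetry, such as the Clifford torus.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The main idea}
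In 2003, Welschinger \cite{We1,We2} discovered invariant signed counts of real rational curves in real symplectic manifolds of dimension four and six. Cho \cite{Cho2} and Solomon \cite{Sol} explained these counts in terms of holomorphic disks. Let $\phi$ be an anti-symplectic involution of $(X,\omega)$, and let $L$ be a component of its fixed locus. Disk bubbling occurs in codimension one, so a count of $J$-holomorphic curves with boundary in $L$ usually depends on $J$. But if $\phi^*J=-J$, a bubble can be replaced by its conjugate, and in low dimensions the bubbles cancel in pairs. In this way Solomon obtained numbers $N_{\Sigma,\bd,\bk,l}$ for every bordered surface $\Sigma$ with a fixed conformal structure, without any positivity assumption on $X$. His main theorem \cite[Theorem 1.3]{Sol} says that they are invariants of $(X,\omega,\phi)$. He expected them a priori to depend on $\phi$, and proposed $\phi$ as the additional parameter predicted in \cite{AKV}.

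We show that there is no such dependence. Suppose that $\phi_0$ and $\phi_1$ both fix $L$, and join almost complex structures $J_0,J_1$ adapted to them by a path $J_t$. Along the path there is no involution, and bubbles do not cancel. However, the $J_t$-holomorphic disks can be assembled into a potential $F_t(b)$, where $b$ is a class in the first cohomology of $L$ with nilpotent coefficients. Up to an irrelevant constant,
\[
F_1=F_0\circ g
\]
for a unipotent change of variables $g$. The two sets of invariants are the coefficients of $F_0(0)$ and $F_1(0)$.

The difficulty is that $g$ need not fix the origin. What saves us is that $F_0$ and $F_1$ are even functions. So $F_0$ is preserved by two involutions, with fixed points $0$ and $g(0)$. Their product is unipotent, and therefore has a canonical square root. The square root preserves $F_0$ and carries one fixed point to the other. Hence $F_0(0)=F_0(g(0))$.

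When $\Sigma$ is not a disk, the explanation is different. Deform the conformal structure so that the boundary circles become small. In the limit, each circle bounds a disk attached to the rest of the curve at a single interior point. A non-constant disk of this kind can be rotated, so it cannot occur in a problem of dimension zero. This forces all the invariants to vanish.

\subsection{The results}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with $n=2$ or $3$. Let $L\subset X$ be a closed connected Lagrangian submanifold with a $Pin^-$ structure. If $n=3$, we assume that $L$ is oriented, and so spin. A \emph{real structure} is an anti-symplectic involution $\phi$ having $L$ as a component of its fixed locus. We write $\J_{\omega,\phi}$ for the space of $\omega$-tame $J$ with $\phi^*J=-J$, and $\mu$ for the Maslov index.

We recall the invariants of \cite{Sol}. Let $\Sigma$ be a connected Riemann surface with $m\geq 1$ boundary circles, and let
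\[
\bd=(d,d_1,\dots,d_m)\in H_2(X,L)\oplus H_1(L)^{\oplus m},\qquad \bk=(k_1,\dots,k_m).
\]
Choose a generic $J\in\J_{\omega,\phi}$ and a generic inhomogeneous term $\nu$. Then $N_{\Sigma,\bd,\bk,l}$ is the signed count of $(J,\nu)$-holomorphic maps of class $\bd$ which meet $l$ given pairs $\{y_j,\phi(y_j)\}$, and whose $a^{th}$ boundary circle passes through $k_a$ given points of $L$. It is zero unless
\begin{equation}\label{eq:dim}
(n-1)(|\bk|+2l)=n\chi(\Sigma)+\mu(d)-\dim\Aut(\Sigma).
\end{equation}
As in \cite{Sol}, if $n=2$ we assume that $k_a\equiv w_1(d_a)+1\pmod 2$.

Conjugating a bubble of class $\beta$ on the $a^{th}$ circle changes $d$ by $\beta+\phi_*\beta$ and $d_a$ by $2\partial\beta$. So $\bd$ is to be taken modulo these changes, and the counts in a coset are added; compare \cite{ST}. With this convention, \cite[Theorem 1.3]{Sol} says that the count is independent of $J$, $\nu$, the points, and the conformal structure of $\Sigma$. For disks it requires condition \eqref{eq:aod} below.

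\begin{thm}\label{thm:van}
If $\Sigma$ is not a disk, then $N_{\Sigma,\bd,\bk,l}=0$. This holds also if $L$ is a union of components of the fixed locus.
\end{thm}

For the disk, call $\Pi$ a \emph{degree group} if it is a quotient of $H_2(X,L;\Z)$ on which $\omega$ and $\mu$ are defined. If $\phi_*$ acts as $-1$ on $\Pi$, we write $N^\phi_{d,k,l}$ for the sum of Solomon's disk counts over all classes mapping to $d\in\Pi$. We always assume \eqref{eq:dim} and Solomon's condition
\begin{equation}\label{eq:aod}
k>0\qquad\text{or}\qquad d\notin\im\left(\pi_2(X)\to\Pi\right).
\end{equation}

\begin{thm}\label{thm:ind}
Let $\phi_0$ and $\phi_1$ be real structures which act as $-1$ on $\Pi$. Then
\[
N^{\phi_0}_{d,k,l}=N^{\phi_1}_{d,k,l}.
\]
\end{thm}

\begin{rem}
One can always take for $\Pi$ the quotient of $H_2(X,L)$ by $\im(1+\phi_{0*})+\im(1+\phi_{1*})$. This is the finest grading for which both sides are defined. If $\phi_{0*}=\phi_{1*}$, it is the grading of Solomon's invariants. The theorem covers non-orientable surfaces, and Calabi-Yau threefolds with $k=l=0$.
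\end{rem}

\begin{ex}
Suppose that the fixed locus of $\phi_0$ has a component $S\simeq S^n$ other than $L$. The model Dehn twist $\tau$ along $S$ satisfies $\phi_0\tau\phi_0=\tau^{-1}$. So $\phi_1=\tau\phi_0$ is a real structure. Its fixed locus is that of $\phi_0$ with $S$ removed, so it is not conjugate to $\phi_0$. If $n=3$, then $\tau$ acts trivially on $H_2(X,L)$, and the invariants of $L$ for $\phi_0$ and $\phi_1$ agree class by class.
\end{ex}

Solomon suggested that his numbers should exist under more general conditions \cite[Remark 1.5]{Sol}. For $n=3$, our proof gives such a condition. Call a diffeomorphism $\psi$ of $X$ a \emph{symmetry} if $\psi^*\omega=\pm\omega$ and $\psi$ preserves $L$ with its orientation and spin structure. We let $\psi$ act on homology by $\pm\psi_*$, with the same sign. It need not have finite order or fix any point of $L$.

\begin{thm}\label{thm:ext}
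Let $n=3$. Suppose that some symmetry acts trivially on $\Pi$ and fixes no non-zero vector of $H_1(L;\Q)$. Then the construction of Section~\ref{sec:inv} gives rational numbers $N_{d,k,l}$ which depend only on $(X,\omega)$ and the spin Lagrangian $L$, and not on the symmetry. If the symmetry can be taken to be a real structure $\phi$, then $N_{d,k,l}=N^\phi_{d,k,l}$.
\end{thm}

\begin{ex}
For a rational homology sphere, the identity is such a symmetry. For the Clifford torus in $\C P^3$ with its standard spin structure, take $\Pi=\Z$ and
\[
\psi[z_0:z_1:z_2:z_3]=[\bar z_1:\bar z_2:\bar z_3:\bar z_0].
\]
It acts on $H_1$ with eigenvalues $-1,\pm i$. The four families of disks of Maslov index two \cite{Cho1} give $N_{d,1,0}=\pm4$. By the Smith inequality, this torus admits no real structure.
\end{ex}

We make no claim for $n\geq4$. For a Lagrangian without such a symmetry, our method gives the potential up to a change of variables, but no numbers.

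\subsection{The relationship with earlier work}
For $n=3$, numerical invariants of $(X,\omega,L)$ were defined by Welschinger \cite{We4} when $H_1(L)\to H_1(X)$ is injective and there are no disks of Maslov index zero, and by Fukaya \cite{Fu} and Solomon-Tukachinsky \cite{ST} for rational homology spheres. The comparisons with real counts in \cite{Ch,ST} give independence of $\phi$ in the cases to which they apply. In these cases the boundary of every disk is null-homologous, so the potential is constant. For general $L$, the invariants of \cite{Fu,HH,ST} depend on a bounding cochain, and \cite{ST} uses $\phi$ to select one.

For $n=2$, Welschinger \cite{We3} studied disk counts for orientable $L$ without an involution. The results closest to Theorem~\ref{thm:ind} are due to Brugall\'e. He related the Welschinger invariants of real four-manifolds which differ by a surgery along a Lagrangian sphere \cite{Br1}, and showed that for real rational surfaces they depend only on homological data \cite{Br2}. His surgery formula has the same shape as Theorem~\ref{thm:ind}. Our theorem assumes no relation between the two involutions, and holds also in dimension six.

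Several of our tools have predecessors. Sums over trees of linked disks appear in \cite{Fu,Ia1,We4}, and the behavior of the potential under changes of $J$ is modelled on \cite{Fu}. The cancellation of trees by conjugating a leaf appears in \cite{Ia2}. Our perturbation combines local slices as in \cite{FO} with labels as in \cite{CM}. Cut-off perturbations compatible with forgetting marked points are also used in \cite{ES}. The rotation argument behind Theorem~\ref{thm:van} is the familiar reason why the open-closed map sends the unit to $[L]$.

\subsection{An overview of the paper}
In Section~\ref{sec:pert}, we construct a perturbation which makes all disks regular, including multiple covers. Section~\ref{sec:or} calculates the signs of conjugation and gluing. In Section~\ref{sec:pot}, we define the potential and determine how it varies. Section~\ref{sec:inv} proves Theorems~\ref{thm:ind} and~\ref{thm:ext}, and Section~\ref{sec:van} proves Theorem~\ref{thm:van}.

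\section{Perturbing the Cauchy-Riemann equation}\label{sec:pert}
Fix $E>0$, a degree group $\Pi$, and a path $J_t$, $t\in[0,1]$, of $\omega$-tame almost complex structures. Fix also paths of distinct points $x_1,\dots,x_k\in L$ and $y_1,y_1',\dots,y_l,y_l'\in X\setminus L$. All paths are constant near $t=0,1$. Each $x_i$ and each pair $\{y_j,y_j'\}$ is called a \emph{constraint}.

We need a perturbation which ignores marked points, treats the components of a nodal disk separately, and can be made symmetric at $t=0,1$. We obtain it by changing $J_t$ only on those parts of the domain where the map resembles one of finitely many fixed small disks.

A \emph{curve} is a stable smooth map $u:(\Sigma,\partial\Sigma)\to(X,L)$ with $0<\omega(u)\le E$, whose domain is a tree of disks and spheres with connected boundary. We allow the boundary to be \emph{collapsed}, meaning that $\Sigma$ is a tree of spheres and $\partial\Sigma$ is a point. Let $\K$ be the compact space of pairs $(t,u)$ with $u$ a $J_t$-holomorphic curve. By the monotonicity lemma, there is a lower bound $\hbar>0$ for the area of non-constant spheres and disks which are holomorphic for a domain-dependent almost complex structure $C^0$-close to some $J_t$. All structures below are of this kind.

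A \emph{frame} is a continuous map $\pi:\Sigma\to\C P^1$ which is a M\"obius embedding on one component and constant on each of the others. We write $\pi^{-1}$ for the inverse of this embedding. If the component is a disk, the \emph{hole} of $\pi$ is the closed round disk complementary to its image. If it is a sphere, the hole is the point $\pi(\partial\Sigma)$. Let $\Delta_r=\{|z|<r\}$, and let $p_1,p_2,p_3$ be the points $-\frac12,0,\frac12$. Fix a radial bump function $\rho\ge0$ supported in $\Delta_2$ and equal to $1$ on $\Delta_1$.

\begin{dfn}
A \emph{model} $w$ consists of
\begin{itemize}
\item an embedding $w:\overline\Delta_2\to X$, and small closed disks $H_1,H_2,H_3\subset X$ of codimension two which meet $w$ transversally at $p_1,p_2,p_3$;
\item an embedding of $X$ in a Euclidean space, and a number $\delta$ with $0<\delta<\inf_{x\in X}\int\rho\,|x-w|^2$;
\item a smooth function $\tau_w:[0,1]\to[0,1]$.
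\end{itemize}
For a curve $u$ and a frame $\pi$ whose hole misses $\Delta_2$, put
\[
e_1=\int_\Sigma(\rho\circ\pi)\,u^*\omega,\qquad e_2=\int_{\Delta_2}\rho\,|u\circ\pi^{-1}-w|^2 .
\]
We call $\sigma=(w,\pi)$ a \emph{weak sheet} of $(t,u)$ if $t\in\operatorname{supp}\tau_w$, $e_1\le\hbar/2$, $e_2\le\delta$, and
\begin{equation}\label{eq:slice}
u(\pi^{-1}(p_a))\in H_a,\qquad a=1,2,3.
\end{equation}
Fix a smooth function of $e_1,e_2$ and the hole, with values in $[0,1]$, which is positive exactly when $e_1<\hbar/2$, $e_2<\delta$ and the hole misses $\overline\Delta_2$. Its product with $\tau_w(t)$ is the \emph{cutoff} $c_\sigma$. A \emph{sheet} is a weak sheet with $c_\sigma>0$.
\end{dfn}

\begin{lemma}\label{lem:lim}
Suppose that pseudoholomorphic curves $(t_\alpha,u_\alpha)$ Gromov converge to $(t,u)$. Then every sequence $(w,\pi_\alpha)$ of weak sheets has a subsequence converging to a weak sheet $(w,\pi)$ of $(t,u)$, and $u_\alpha\circ\pi_\alpha^{-1}\to u\circ\pi^{-1}$ in $C^\infty_{loc}(\Delta_1)$.
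\end{lemma}
\begin{proof}
Along a subsequence, either $\pi_\alpha$ converges to a frame on a non-constant component of $u$, or $u_\alpha\circ\pi_\alpha^{-1}$ converges to a constant away from finitely many points. The second case contradicts $e_2\le\delta$. The hole, $e_1$ and $e_2$ pass to the limit. At a node in $\pi^{-1}(\Delta_1)$ there would be attached a non-constant tree of spheres, contributing at least $\hbar$ to $e_1$. So there is no such node, the convergence is smooth on $\Delta_1$, and \eqref{eq:slice} holds in the limit.
\end{proof}

\begin{lemma}\label{lem:good}
There are a finite set $\W$ of models and an integer $R$ such that every $(t,u)\in\K$ has the following properties.
\begin{enumerate}
\item[(a)] Every non-constant component carries a sheet.
\item[(b)] For every weak sheet, $u\circ\pi^{-1}$ meets the interior of $H_a$ transversally at $p_a$.
\item[(c)] There are at most $R$ weak sheets.
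\end{enumerate}
\end{lemma}
\begin{proof}
Property (b) holds for any model once $\delta$ is small, by the proof of Lemma~\ref{lem:lim} with $\delta\to0$. A M\"obius map is determined by three points. So (b) implies that a weak sheet of $u$ is isolated, and continues to exactly one frame satisfying \eqref{eq:slice} on each nearby curve. By Lemma~\ref{lem:lim}, $u$ has finitely many weak sheets, and all weak sheets of nearby curves are among their continuations. Since $\K$ is compact, this gives (c) for any finite set of models satisfying (b).

For (a), choose on a non-constant component of $u$ an interior point which is not a node and at which $du\ne0$. Choose $\pi$ so that $\pi^{-1}(\overline\Delta_2)$ is a very small disk about it, and put $w=u\circ\pi^{-1}$ and $\tau_w=1$. Then $(w,\pi)$ is a sheet, and so are its continuations. Each non-constant component of a nearby curve arises from at least one non-constant component of $u$. So finitely many models suffice, by compactness.
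\end{proof}

We call such a set $\W$ \emph{good}.

\begin{rem}\label{rem:join}
Let $\W_0,\W_1$ be good for the constant paths at $J_0,J_1$. Cut them off, by means of $\tau_w$, outside small neighborhoods of $t=0$ and $t=1$ respectively. Add the set given by Lemma~\ref{lem:good}, with $\tau_w$ changed so as to be positive exactly on $(0,1)$. The disjoint union is good, and only $\W_i$ gives sheets at $t=i$.
\end{rem}

Take a finite set of classes of positive area in $\Pi$ which contains the classes of all non-constant components of curves in $\K$. Let $\Pi_+$ be the monoid it generates. Choose a homomorphism $h:\Pi\to\Z$ with $h\ge R$ on $\Pi_+\setminus\{0\}$, for example a multiple of a rational approximation of $\omega$. Choose an integer $M$ with $M\ge h(\beta)$ for all $\beta\in\Pi_+$ of area at most $E$. We call such a pair $(h,M)$ \emph{admissible}. Define the finite dimensional commutative algebra
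\[
A=\Q[T^{\Pi_+}][\eps_1,\dots,\eps_M,s_1,\dots,s_{k+l}]\big/\left(\eps_i^2,\ s_i^2,\ T^\beta\text{ for }\omega(\beta)>E\right),
\]
and put $q=\eps_1+\dots+\eps_M$. The variables $s_i$ correspond to the constraints, the first $k$ to the points $x_i$. We grade $A$ by the total degree in the $\eps_i$ and $s_i$, and write $\m$ for the part of positive degree.

For $w\in\W$ and $1\le i\le M$, choose a small section $\xi_{w,i}$ of $\operatorname{End}(TX)$ over $\C P^1\times X$, supported in $\Delta_{3/4}\times X$. We take these sections in one of Floer's Banach spaces $\mathcal Y$ of smooth sections.

\begin{dfn}
A \emph{solution} consists of $t\in[0,1]$, a curve $u$ with marked points mapped to a subset $I$ of the constraints, and an injective labelling $\sigma\mapsto i(\sigma)\in\{1,\dots,M\}$ of its sheets, such that $u$ is holomorphic for
\begin{equation}\label{eq:J}
J_u=e^YJ_te^{-Y},\qquad Y(z,x)=\sum_{\sigma=(w,\pi)}c_\sigma\,\xi_{w,i(\sigma)}(\pi(z),x).
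\end{equation}
Solutions are taken up to isomorphism of the domain. Suppose that $u$ has class $\beta$, has $r$ sheets, and has $k_u$ boundary and $l_u$ interior constraints. Its \emph{index} and \emph{weight} are
\begin{align*}
\ind(u)&=\mu(\beta)+n-3-(n-1)(k_u+2l_u),\\
\wt(u)&=T^\beta\,q^{h(\beta)-r}\prod_\sigma\eps_{i(\sigma)}\prod_{i\in I}s_i\ \in A.
\end{align*}
A solution of index $0$ with domain $D^2$ is called a \emph{rigid disk}.
\end{dfn}

A frame on one disk of a nodal curve sends the other disks into its hole. So a curve $u\#v$ made of two disks is a solution exactly when $u$ and $v$ are solutions with no label or constraint in common, and then
\[
\wt(u\#v)=\wt(u)\wt(v).
\]

\begin{prop}\label{prop:pert}
For sufficiently small generic $\xi$, the following hold.
\begin{enumerate}
\item[(i)] The space of solutions is compact. All solutions satisfy (a)-(c), and the classes of their components lie in $\Pi_+$.
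\item[(ii)] The solutions of each combinatorial type are cut out transversally. Their dimension is $\ind+1$, minus one for each boundary node or collapsed boundary, and minus two for each interior node. Transversality also holds for tuples of solutions with the same $t$ and no common label, for the fibers over $t=0,1$, and after imposing any of countably many given incidence conditions at further points of non-constant components.
\item[(iii)] Near a solution $u$ with domain $D^2$, the space of solutions is a finite union of manifolds, called branches. Each branch has a constant weight in $A$, and the weight of a solution is the sum of the weights of the branches through it. Near a solution of index $0$ made of two disks the same holds, and each branch is an arc ending at that solution.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take solutions $u_\alpha$ for perturbations $\xi_\alpha$ which either tend to zero or are constant. We may assume that the models and labels of their sheets do not depend on $\alpha$, and that $t_\alpha$ and the cutoffs converge. Mark the points $\pi^{-1}(p_a)$ of all sheets. These determine the frames, so \eqref{eq:J} is a convergent sequence of domain-dependent structures, and Gromov compactness applies as in \cite[Section 5]{CM}. Since $e_2\le\delta$, each frame converges to a frame on a non-constant component. So we may forget the auxiliary points again, and Lemma~\ref{lem:lim} applies.

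If $\xi_\alpha\to0$, the limit lies in $\K$. As in the proof of Lemma~\ref{lem:good}, $u_\alpha$ then satisfies (a)-(c) for large $\alpha$, and the classes of its components lie in $\Pi_+$. This proves the second assertion for small $\xi$. We used only that $Y$ has at most $M$ terms, indexed by weak sheets, so the assertion holds for limits of solutions as well. If $\xi_\alpha$ is constant, (b) now shows that the sheets of the limit are the limits of those sheets whose cutoffs do not tend to zero. So the limit, with the inherited labels, is a solution.

(ii) Fix a combinatorial type, including a list of $r$ sheets with their models and labels. Replace $c_\sigma\xi_{w,i(\sigma)}$ in \eqref{eq:J} by an independent variable $\eta_\sigma\in\mathcal Y$. Treat the frames as unknowns subject to \eqref{eq:slice}, and restrict to the open set where all $c_\sigma>0$ and (b) holds.

On a non-constant component, choose a sheet $\sigma$ and a small open set in $\pi^{-1}(\Delta_{3/4})$ without special points on which $du\ne0$. Variations of $\eta_\sigma$ give a dense set of the $(0,1)$-forms supported there, and do not affect the other components. By unique continuation, as in \cite[Section 3.4]{MS}, the linearized equation is surjective, even on vector fields vanishing at a given finite set. So evaluation at distinct points of non-constant components is a submersion. Constant trees of genus zero are regular, and each carries at most one constraint. By (b), the conditions \eqref{eq:slice} are cut out transversally by the frames. Thus the universal space is a Banach manifold of as high a differentiability class as we like.

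Map it to $\mathcal Y^r$ by $(\eta_\sigma/c_\sigma)_\sigma$. The differential differs from a rescaled projection by an operator of finite rank, so it is Fredholm of the stated index. Since the labels are distinct, the sections $\xi_{w,i(\sigma)}$ vary independently. So for generic $\xi$ they form a regular value, by the Sard-Smale theorem. The other assertions follow in the same way.

(iii) Let $u$ have $r'\le R$ weak sheets. Their frames continue to nearby maps, and include all sheets of those maps. Each injective extension of the labelling to the weak sheets gives an equation of the form \eqref{eq:J} near $u$. A cutoff is non-negative, so its derivative vanishes wherever it does. Hence all these equations have the same linearization at $u$, which is surjective by (ii). Their solution sets are the branches. Give each the weight of a solution with these $r'$ labels. Summing over the possible labels of a weak sheet with zero cutoff replaces its variable $\eps_i$ by $q$, because $\eps_i^2=0$. So the weights add up as claimed.

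Now suppose that $u$ consists of two disks. The equation of a branch is unperturbed near the node. It depends on finitely many parameters, which are subject to conditions involving the map only away from the node. It is transversally cut out by (ii). So the gluing theorem for a transverse boundary node \cite[Section 4]{BC}, \cite[Chapter 7]{FOOO} gives exactly one arc ending at $u$.
\end{proof}

\begin{rem}\label{rem:sym}
We may group the models in pairs $w,w'$ and require $\xi_{w',i}$ to be the transport of $\xi_{w,i}$ by a diffeomorphism. The proposition still holds, because no label is used twice in (ii).
\end{rem}

Once oriented, the rigid disks form a weighted branched one-manifold in the sense of \cite{McD}. So do the tuples of rigid disks with the same $t$ and non-zero product of weights. We use Stokes's theorem in the following form. Let $f$ be a function which is locally constant away from finitely many points. Then the weighted signed sum of $f$ over the fiber of a regular value $t$ changes only at these points and at the boundary. The change is the sum of the contributions of the individual branches.

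\section{The signs of conjugation and gluing}\label{sec:or}
We write oriented virtual vector spaces as ordered sums and use the Koszul sign rule. Let $u$ be a solution with domain $D^2$ and Maslov index $\mu$. Its linearized equation differs by an operator of finite rank from a real Cauchy-Riemann operator on $(u^*TX,u^*TL)$. Let $D_u$ be the virtual kernel.

Choose an unmarked point $z\in\partial D^2$ and an orientation $o$ of $T_{u(z)}L$. If $n=3$, take the given orientation. Transport $o$ once around $\partial D^2$ in the positive direction. By \cite[Proposition 2.8, Lemma 2.9]{Sol}, the $Pin^-$ structure orients $D_u$, and reversing $o$ multiplies this orientation by $(-1)^{\mu+1}$. Let $z_1,\dots,z_{k_u}$ be the boundary marked points in the order in which they are met, and let $w_j$ be the interior ones. Put $Q_i=T_{u(z_i)}L-T_{z_i}\partial D^2$ and $\g=\mathfrak{sl}_2(\R)$, and define
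\[
D_u+\sum_j\left(T_{w_j}D^2-T_{u(w_j)}X\right)=\M_u+\g,\qquad \M_u=\NN_u+Q_1+\dots+Q_{k_u}.
\]
Then $\NN_u$ has dimension $\ind(u)$. We orient the space of solutions by $\R_t+\NN_u$.

Let $n=2$. Reversing $o$ changes the orientation of $\NN_u$ by $(-1)^{\mu+1+k_u}$. Moving $z$ past $z_1$ moves $Q_1$ to the end and transports it around the boundary, which gives $(-1)^{k_u-1+\mu}$. Both signs equal $(-1)^{\ind(u)}$.

So in either dimension, a rigid disk which is regular for fixed $t$ has a well-defined sign $\sgn(u)$. It agrees with the sign of \cite[Proposition 3.1, Definition 3.2]{Sol} up to a factor depending only on $n,k_u,l_u$. Indeed, the permutation sign used there for $n=2$ is the sign of putting the $Q_i$ in our order.

\begin{lemma}\label{lem:conj}
Let $\psi$ be a real structure or, if $n=3$, an anti-symplectic symmetry. Put $\bar u(z)=\psi(u(\bar z))$. If $\ind(u)=0$, the induced map $\NN_u\to\NN_{\bar u}$ preserves orientation.
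\end{lemma}
\begin{proof}
We add exponents of $-1$. By \cite[Proposition 2.12]{Sol}, $D_u$ contributes $\binom\mu2$. The orientation of $\g$ is preserved. The marked points contribute $k_u+l_u$, and the spaces $T_{u(w_j)}X$ contribute $nl_u$. If $n=3$, then $\mu=2k_u+4l_u$, and the total is even. If $n=2$, the $Q_i$ are listed in the opposite order and reached by the opposite paths, which adds $\binom{k_u}2+\mu k_u$. Since $\mu=k_u+1+2l_u$, the total is congruent to
\[
\binom{k_u+1}2+l_u+k_u+l_u+\binom{k_u}2+(k_u+1)k_u\equiv0\pmod 2.\qedhere
\]
\end{proof}

Now let $u\#v$ be a solution of index $0$ made of two disks, with node $p=u(z')=v(z'')$. By Proposition~\ref{prop:pert}, both disks have index at least $-1$. If $n=3$, the indices are even with sum $0$, so both disks are rigid. If $n=2$, the sum is $-1$, and we let $v$ be the disk of index $-1$. Use $z',z''$ as base points, with the same orientation $o$ of $T_pL$, and put
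\[
V=T_{z'}\partial D^2+T_{z''}\partial D^2-T_pL.
\]

\begin{lemma}\label{lem:glue}
If $n=2$, multiply the orientation of every $D_u$ by a suitable sign depending only on its Maslov index. Then, in either dimension, the boundary orientation of the space of rigid disks at $u\#v$ agrees with $\R_t+\NN_u+\NN_v+V$ up to a sign depending only on $n$.
\end{lemma}
\begin{proof}
Let $\mu',\mu''$ be the Maslov indices of $u,v$. Linear gluing identifies $D_{u\#v}+T_pL$ with $D_u+D_v$. The orientations in \cite{Sol} are defined by pinching off a sphere and identifying the remaining disk with one of two standard problems, according to the parity of the Maslov index. Pinching commutes with gluing at the boundary. The identifications can be chosen to take $o$ to a fixed orientation at the node, by \cite[Lemma 2.6]{Sol}. So the sign of linear gluing depends only on $n$ and the parities of $\mu',\mu''$. Moreover, $\g+\g$ is identified with $\R_{out}+T_{z'}\partial D^2+T_{z''}\partial D^2+\g$ with a universal sign, where $\R_{out}$ is the outward normal. If $n=3$, the spaces $\M_u,\M_v,Q_i$ are even dimensional, and the lemma follows. See also \cite{We4}.

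Let $n=2$. The even standard problem is trivial, with kernel $T_pL$, and gluing it on changes nothing. So the sign of linear gluing is $\theta^{\mu'\mu''}$ for a constant $\theta=\pm1$. Moving $\g$ past $\M_v$, we obtain, up to a universal sign,
\[
\M_{u\#v}=\theta^{\mu'\mu''}(-1)^{\mu''}\left(\M_u+\M_v+\R_{out}+V\right).
\]
Here the base point of the glued disk is on the neck, where the boundary enters $u$. The orientation $o$ reaches the marked points of $v$ after going around $u$, which gives $(-1)^{\mu'k_v}$. Now move all the $Q_i$ to the right. Those of $u$ pass the two odd spaces $\NN_v$ and $\R_{out}$. Those of $v$ pass $\R_{out}$, which gives $(-1)^{k_v}$. Since $k_v\equiv\mu''$, the total sign is $(-\theta)^{\mu'\mu''}$. It is removed by multiplying the orientation of each $D_u$ by $(-\theta)^{\binom\mu2}$.
\end{proof}

We use this normalization from now on. It does not affect Lemma~\ref{lem:conj}.

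If $n=2$, we keep the points $x_i$ independent of $t$. Put $L^\circ=L\setminus\{x_1,\dots,x_k\}$, and let $\gamma_i$ be a small loop around $x_i$. When the boundary of a disk $u$ meets only those $x_i$ to which $u$ is constrained, it defines a class $\partial u\in H_1(L^\circ)$ modulo the corresponding $\gamma_i$.

\begin{lemma}\label{lem:wall}
Let $n=2$. There is a constant $\kappa=\pm1$ such that every solution $v$ of index $-1$ determines a class $\zeta_v\in H^1(L^\circ;\Z)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $u$ be a rigid disk at the same time as $v$, with $\wt(u)\wt(v)\ne0$. As $t$ increases, the disks glued from $u$ and $v$ change the signed count by $\sgn(u)\,\zeta_v(\partial u)$.
\item[(ii)] If $v$ is not constrained to $x_i$, then $\zeta_v(\gamma_i)=0$.
\item[(iii)] If $v$ is constrained to $x_i$, we can orient $\gamma_i$ so that $\zeta_v(\gamma_i)=2$. Let $v_i$ be the rigid disk obtained by forgetting this constraint. Along the oriented branches through $v_i$, the class of the boundary jumps by $\kappa\gamma_i$.
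\end{enumerate}
\end{lemma}
\begin{proof}
For an unmarked $z\in\partial D^2$, let $o_v(z)$ be the orientation of $T_{v(z)}L$ for which the point $v$, oriented by $\R_t+\NN_v$, is positive. It varies continuously with $z$ and reverses at each marked point. So $\partial v$ becomes a chain with coefficients in the orientation system of $L$, whose boundary lies in the constraints of $v$. Intersection with this chain is a class in $H^1(L^\circ;\Z)$. By Lemma~\ref{lem:glue}, a universal sign times this class satisfies (i), and we call it $\zeta_v$. Part (ii) is clear.

For (iii), place $z$ just before the marked point mapped to $x_i$. The incoming and outgoing arcs at $x_i$ carry opposite orientations of $L$, so they contribute equally to $\zeta_v(\gamma_i)$. Thus $\zeta_v(\gamma_i)=\pm2$, with a universal sign if $\gamma_i$ is oriented by $o_v(z)$. On the other hand, the forgotten point comes first, so $\NN_{v_i}=\NN_v+Q_1$. Hence the evaluation map
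\[
(\R_t+\NN_{v_i})+T_{z_1}\partial D^2\longrightarrow T_{x_i}L
\]
has a universal sign with respect to $o_v(z)$. This sign determines the jump of the boundary class.
\end{proof}

\section{The potential}\label{sec:pot}
Call $t$ \emph{regular} if all rigid disks at time $t$ are regular for fixed $t$, and none of the events listed in the proof of Proposition~\ref{prop:wc} occurs at $t$. Regular times are dense and include $0$ and $1$. For regular $t$, we define a graded vector space $P$ and a polynomial map $F_t:P\to A$. All sums run over the finitely many rigid disks at time $t$, with all possible sets of constraints. We abbreviate
\[
[u]=\sgn(u)\wt(u)\,e^{b(\partial u)}.
\]

\emph{Let $n=2$.} Put
\[
P=\left\{b\in H^1(L^\circ;\Q)\otimes\m\ \middle|\ b(\gamma_i)\in s_iA\text{ for }i=1,\dots,k\right\}.
\]
Write $b(\gamma_i)=s_if_i$, and define
\[
F_t(b)=\sum_u[u]+\frac\kappa4\sum_{i=1}^ks_if_i^2.
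\]
Since $s_i^2=0$, the ambiguities in $\partial u$ and $f_i$ do not affect this expression.

\emph{Let $n=3$.} Choose a framed link $K\subset L$, disjoint from the paths $x_i$, whose components form a basis of $H_1(L;\Q)$. The meridians of $K$ are rationally null-homologous in its complement, so $H_1(L\setminus K;\Q)=H_1(L;\Q)$. Surgery on $K$ gives a rational homology sphere. This defines a symmetric linking number $\lk$ for disjoint loops in $L\setminus K$. By Lemma~\ref{lem:glue}, we may fix its overall sign so that the following holds. When the boundaries of rigid disks $u,v$ cross, the jump of $\sgn(u)\sgn(v)\lk(\partial u,\partial v)$ is opposite to the jump in the signed count of the glued disks. Put $P=H^1(L;\Q)\otimes\m$ and
\[
F_t(b)=\sum_\Gamma\ \prod_{u\in\Gamma}[u]\prod_{uv\in\operatorname{edges}(\Gamma)}\lk(\partial u,\partial v).
\]
Here $\Gamma$ runs over the trees whose vertices form a non-empty set of rigid disks with non-zero product of weights. Let $W_u$ be the part of this sum given by the trees containing $u$. Then
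\begin{equation}\label{eq:root}
W_u=[u]\exp\Big(\sum_v\lk(\partial u,\partial v)W_v\Big),\qquad \partial_\zeta F_t=\sum_u\zeta(\partial u)W_u
\end{equation}
for $\zeta\in H^1(L;\Q)$. In such formulas a term which repeats a disk vanishes, because every disk has a label. An undefined linking number is always multiplied by zero.

In both dimensions $P=\bigoplus_{j\ge1}P_j$ is finite dimensional. Give the linear functions on $P_j$ weight $j$. Let $U$ be the group of polynomial maps $g:P\to P$ such that $f\circ g-f$ has lower weight than $f$ for every polynomial $f$. It is a unipotent algebraic group. A map $b\mapsto b+\lambda(b)$ of $P$ belongs to $U$ if $\lambda$ is a power series in the values of $b$ with coefficients in $\m$.

We call $F$ and $F'$ \emph{equivalent} if $F'=F\circ g+C$, where $g\in U$ and $C\in A$ is a combination of monomials which contain none of $s_1,\dots,s_k$ and whose classes lie in the image of $\pi_2(X)$.

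\begin{prop}\label{prop:wc}
The potentials $F_0$ and $F_1$ are equivalent.
\end{prop}
\begin{proof}
For $n=3$, an \emph{event} is one of the following:
\begin{enumerate}
\item[(E1)] a solution of index $0$ made of two disks;
\item[(E2)] a rigid disk with a boundary point on $K$;
\item[(E3)] a solution of index $0$ with collapsed boundary.
\end{enumerate}
For $n=2$, an event is
\begin{enumerate}
\item[(E4)] a solution of index $-1$.
\end{enumerate}
For $n=2$, a solution with collapsed boundary has odd index. So all ends of the space of rigid disks, and all relevant jumps of $\partial u$, come from (E4).

By Proposition~\ref{prop:pert}, there are finitely many events, and two events at the same time have a label in common. Moreover, a tuple with non-zero product of weights takes part in at most one event, and its remaining members are then regular for fixed $t$.

Apply Stokes's theorem to the spaces of such tuples. It shows that $F_t$ is constant between events. At the time of an event, the jump from $F_-$ to $F_+$ is a sum of contributions of the individual events. In each contribution the remaining disks persist, so we may use those counted by $F_-$.

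(E1) Let the event be $u\#v$. We have
\[
\lk(\partial(u\#v),\cdot)=\lk(\partial u,\cdot)+\lk(\partial v,\cdot).
\]
So a tree with the vertex $u\#v$ expands into the sum of the trees with an edge $uv$ which contract to it. By our choice of sign, its jump cancels the jump of $\lk(\partial u,\partial v)$ in those trees. The contribution is zero.

(E2) When $\partial u$ crosses $K$, it changes by a meridian. So $\lk(\partial u,\cdot)$ changes by a class $\zeta\in H^1(L\setminus K;\Q)=H^1(L;\Q)$. By \eqref{eq:root}, the sum of the trees through $u$ is multiplied by $\exp(\partial_\zeta F_-)$. Since $e^x-1$ is divisible by $x$, the contribution is $\lambda\,\partial_\zeta F_-$, where $\lambda$ is a power series in $b$ divisible by $\wt(u)$.

(E3) Near the event, the boundary of the disk is a small loop, away from $K$ and from the other disks in the tuple. Its linking numbers and $e^{b(\partial u)}-1$ vanish there. So the contribution is a constant of the permitted kind.

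(E4) Let the event be $v$, and put $\lambda=\wt(v)e^{b(\partial v)}$. By Lemma~\ref{lem:wall}, the contribution is
\[
\lambda\sum_u\zeta_v(\partial u)[u]+\kappa\sum_i b(\gamma_i)\wt(v_i)e^{b(\partial v_i)},
\]
where $i$ runs over the boundary constraints of $v$. Here we used $b(\gamma_i)^2=0$. Now substitute $b+\lambda\zeta_v$ for $b$ in $F_-$. This preserves $P$ by Lemma~\ref{lem:wall}(ii). The change in $\sum[u]$ is the first term above. The substitution adds $2\wt(v_i)e^{b(\partial v_i)}$ to $f_i$, so the change in $\frac\kappa4\sum s_if_i^2$ is the second term.

Thus each event of type (E2) or (E4) contributes the change of $F_-$ under a substitution $b\mapsto b+\lambda\zeta$. Simultaneous events share a label, so all terms of second order in their weights vanish. Hence $F_+(b)=F_-(b+\sum\lambda\zeta)+C$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:ext}.

\begin{lemma}\label{lem:K}
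For $n=3$, different choices of $K$ give equivalent potentials.
\end{lemma}
\begin{proof}
After a small isotopy, the links $K$ and $K'$ are disjoint. Let $L'$ be their complement. The difference $\lk'-\lk$ vanishes when one of the loops bounds in $L'$, so it is a symmetric form on $H_1(L';\Q)$. It also vanishes when both loops are rationally null-homologous in $L$, since both terms are then the usual linking number. So
\[
\lk'-\lk=\sum_i(\zeta_i\otimes\zeta_i'+\zeta_i'\otimes\zeta_i),\qquad \zeta_i\in H^1(L;\Q),\quad\zeta'_i\in H^1(L';\Q).
\]
Define $F^\tau$ and $W_u^\tau$ using $(1-\tau)\lk+\tau\lk'$. Cutting a tree at the differentiated edge and using \eqref{eq:root}, we get
\[
\frac{\partial F^\tau}{\partial\tau}=\sum_i\Big(\sum_u\zeta_i'(\partial u)W_u^\tau\Big)\partial_{\zeta_i}F^\tau.
\]
So $F^\tau$ is transported by the flow of a vector field with coefficients in $\m$. This flow lies in $U$.
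\end{proof}

\section{Proof of invariance}\label{sec:inv}
Let $G=U\rtimes\prod_jGL(P_j)$. We call the second component of $g\in G$ its \emph{linear part}. The following lemma generalizes the square root argument of the introduction.

\begin{lemma}\label{lem:center}
Suppose that the linear parts of $g_0,g_1\in G$ do not have the eigenvalue $1$. Then $g_i$ has a unique fixed point $b_i\in P$. If a polynomial map $F:P\to A$ is invariant under both, then $F(b_0)=F(b_1)$.
\end{lemma}
\begin{proof}
The equation $g_i(b)=b$ can be solved uniquely, one degree at a time.

For the second claim, extend scalars to $\C$. By Mostow's theorem \cite{Mo}, the unipotent radical of a linear algebraic group $H$ has a reductive complement, and every reductive subgroup of $H$ is conjugate in $H$ into any such complement. Let $H\subset G$ be the stabilizer of $F$, and let $S\subset H$ be such a complement. Applied to $G$, the theorem conjugates $S$ into $\prod_jGL(P_j)$. So $S$ fixes a point $b_*$.

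The semisimple part $g_i^s$ of $g_i$ lies in $H$, and the closure of the group it generates is reductive. So $g_i^s$ fixes $h_i(b_*)$ for some $h_i\in H$. The linear part of $g_i^s$ has the same eigenvalues as that of $g_i$, so this is its only fixed point. Since $g_i$ commutes with $g_i^s$, it fixes the same point. Hence $b_i=h_i(b_*)$ and $F(b_i)=F(b_*)$.
\end{proof}

Let $\phi$ be a real structure. We recall the standard transversality results for simple curves \cite[Chapters 3 and 6]{MS}, in their real form; see \cite{We1} and \cite[Section 4]{Sol}. By a \emph{real curve} we mean a $\phi$-invariant set $C$ which is the image of a simple $J$-holomorphic sphere, or the union of two conjugate such images. Write $\mu(C)=c_1(C)$. For generic $J\in\J_{\omega,\phi}$, the real curves through $k_C$ given points of $L$ and $l_C$ given conjugate pairs form countably many manifolds of dimension at most
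\begin{equation}\label{eq:real}
\ind(C)=\mu(C)+n-3-(n-1)(k_C+2l_C).
\end{equation}
For a union of two spheres, the bound is $\ind(C)+n-3$. In particular $\mu(C)\ge0$. Real curves of index $0$ are regular. If $n=3$, two distinct real curves of index $0$, for disjoint sets of constraints, do not meet, and a union of two spheres of index $0$ misses $L$.

From now on, assume $\omega(d)>0$, since otherwise all counts vanish. Take $E=\omega(d)$, and include $d$ among the generators of $\Pi_+$. Then $q^{h(d)}\ne0$. For $x\in A$, let $\langle x\rangle$ be the coefficient of $T^ds_1\cdots s_{k+l}$, which is a polynomial in the $\eps_i$. By \eqref{eq:aod}, the constants $C$ in the definition of equivalence satisfy $\langle C\rangle=0$.

We say that the data at $t=0$ are \emph{$\phi$-real} if $J_0\in\J_{\omega,\phi}$ is generic, $y_j'=\phi(y_j)$, and the models in $\W_0$ come in pairs which, together with their cutoffs and perturbations $\xi$, are exchanged by $\phi$ and $z\mapsto\bar z$. Such data exist by Remark~\ref{rem:sym}.

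\begin{prop}\label{prop:real}
Suppose that $\phi$ acts as $-1$ on $\Pi$, that the data at $t=0$ are $\phi$-real, and that $\xi$ is small enough. Then
\[
F_0(-b)=F_0(b),\qquad\langle F_0(0)\rangle=\pm N^\phi_{d,k,l}\,q^{h(d)},
\]
where the sign depends only on $n,k,l$.
\end{prop}
\begin{proof}
The involution $u\mapsto\bar u$ acts on the rigid disks at $t=0$. It preserves weights, preserves signs by Lemma~\ref{lem:conj}, and reverses the boundary loop. Applying it to all disks at once shows that $F_0$ is even. At $b=0$, applying it to a single leaf of a tree with at least one edge changes the sign of the term. So for each abstract tree with an edge, the sum over the choices of its vertices vanishes. Hence
\[
F_0(0)=\sum_u\sgn(u)\wt(u).
\]
It remains to compare this sum with Solomon's count.

First suppose that $\mu(d)>0$. Consider a stable $J_0$-holomorphic disk of class $d$ through all the constraints. Its double covers real curves $C_1,\dots,C_r$ with multiplicities $m_i\ge1$, and $\mu(d)=\sum m_i\mu(C_i)$. Assign each constraint to one $C_i$ containing it. By \eqref{eq:dim} and \eqref{eq:real},
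\[
0\le\sum_i\ind(C_i)=(r-1)(n-3)-\sum_i(m_i-1)\mu(C_i)\le0.
\]
So every $C_i$ has index $0$. If $n=2$, it follows that $r=1$. If $n=3$, the $C_i$ are disjoint, so again $r=1$. Then $m_1=1$, and $C_1$ cannot be a union of two spheres. So the disk is half of a simple real sphere, and is regular. There are finitely many such disks. By compactness and the implicit function theorem, Solomon's count for small $\nu$ is their signed number. For small $\xi$, each of them deforms once for every injective labelling of its weak sheets, and these weights add up to $q^{h(d)}T^ds_1\cdots s_{k+l}$. This proves the claim.

By \eqref{eq:dim}, the remaining case is $n=3$ and $k=l=\mu(d)=0$. Here Solomon counts $(J_0,\nu)$-holomorphic disks with two interior marked points, the first fixed and the second on a fixed segment. They are mapped to $\phi$-anti-invariant cycles $B_1,B_2\subset X\setminus L$ dual to $\omega$, and the count is divided by $\omega(d)^2$ \cite[Section 4]{Sol}. By his theorem we may take $\nu$ small. Consider the same problem with the structure \eqref{eq:J} at $t=0$, and with the $J_u$-anti-linear part of $\tau\nu$, $\tau\in[0,1]$, as inhomogeneous term on the principal disk.

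Since $\nu$ is small, the solutions remain close to $\K$ and satisfy (a)-(c). A principal disk of class zero is close to a constant, and so is regular. Thus the proof of Proposition~\ref{prop:pert} gives a compact weighted branched cobordism. At $\tau=0$, its count is $\omega(d)^2\langle F_0(0)\rangle$. At $\tau=1$, for $\xi$ small compared with $\nu$, its count is $\pm\omega(d)^2N^\phi_{d,0,0}\,q^{h(d)}$.

The boundary cannot collapse, by \eqref{eq:aod}. So the other boundary points consist of a principal disk and one disk bubble $v$. The bubble is not constant, since $B_2$ misses $L$. All $J_0$-holomorphic curves have $\mu\ge0$, so $\mu(v)=0$. Hence $v$, with any marked point forgotten, is a rigid disk at $t=0$. Replacing $v$ by $\bar v$ preserves its weight, its sign and its intersection number with $B_2$, and reverses its boundary. So these boundary points cancel, as in \cite[Section 6]{Sol}.
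\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
By Remarks~\ref{rem:join} and~\ref{rem:sym}, there is a path of data which is $\phi_0$-real at $t=0$ and $\phi_1$-real at $t=1$, with the points $x_i$ fixed. By Proposition~\ref{prop:wc}, $F_1=F_0\circ g+C$. By Proposition~\ref{prop:real}, both potentials are even. So $F_0$ is invariant under $-1$ and under $g\circ(-1)\circ g^{-1}$. Both maps have linear part $-1$, and their fixed points are $0$ and $g(0)$. Lemma~\ref{lem:center} gives
\[
\langle F_1(0)\rangle=\langle F_0(g(0))\rangle=\langle F_0(0)\rangle.
\]
The theorem now follows from Proposition~\ref{prop:real}, since $q^{h(d)}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By a \emph{datum} we mean a choice of $J$, the constraints, a good set of models, a link $K$ and a small generic $\xi$. Any two data can be joined by a path. By Proposition~\ref{prop:wc} and Lemma~\ref{lem:K}, their potentials are equivalent, provided that $(h,M)$ is admissible for the path and the perturbations are small enough. We can arrange this for finitely many paths at once.

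Let $\psi$ be a symmetry as in the statement, and let $F$ be the potential of a datum. By Lemma~\ref{lem:conj}, the transport of this datum by $\psi$ has potential $F\circ(\pm\psi^*)$. So $F\circ g=F+C$ for some $g\in G$ with linear part $\pm\psi^*$. Evaluating at the fixed point $b_*$ of $g$ shows that $C=0$. Put
\[
Z=\langle F(b_*)\rangle.
\]
By Lemma~\ref{lem:center}, $Z$ does not depend on $g$ and is the same for equivalent potentials. So it is independent of $\psi$ and of the datum.

It remains to remove $h$ and $M$. By construction, $g$ is a power series with coefficients in $A$. So $F(b_*)$ is compatible with ring homomorphisms which preserve $\m$. A permutation of the $\eps_i$ only changes $\xi$. The substitution $\eps_i\mapsto2\eps_i$, $T^\beta\mapsto2^{-h(\beta)}T^\beta$ fixes $F$. Hence $Z$ is symmetric and homogeneous of degree $h(d)$, and we may define $N_{d,k,l}\in\Q$ by
\[
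Z=\pm N_{d,k,l}\,q^{h(d)},
\]
with the sign of Proposition~\ref{prop:real}. The substitution $\eps_M\mapsto0$ shows that $N_{d,k,l}$ does not depend on $M$. For large $M$, the substitution $T^\beta\mapsto q^{h'(\beta)}T^\beta$ shows that $h$ and $h+h'$ give the same number. Hence so do $h$ and $h'$.

Finally, if $\psi$ is a real structure, choose real data and $g=-1$. Then $b_*=0$, and Proposition~\ref{prop:real} applies.
\end{proof}

\section{Calculation in higher genus}\label{sec:van}
\begin{proof}[Proof of Theorem~\ref{thm:van}]
For the annulus, \eqref{eq:dim} reads $(n-1)(|\bk|+2l)=\mu(d)-1$. If $n=3$, this is impossible because $\mu(d)$ is even. If $n=2$, it is impossible because $|\bk|\equiv w_1(d_1)+w_1(d_2)\equiv\mu(d)$. So we assume $\chi(\Sigma)<0$.

Let $\tilde\Sigma$ be a closed Riemann surface with the same genus $g_0$ as $\Sigma$, and choose distinct points $z_1,\dots,z_m\in\tilde\Sigma$. Let $\Sigma_\epsilon$ be the complement of the disks of radius $\epsilon$ about them. Choose a generic $J\in\J_{\omega,\phi}$. Then choose a generic $\nu$ supported over a small disk which avoids the $z_a$. By unique continuation, the spaces of $(J,\nu)$-holomorphic maps from $\tilde\Sigma$ are regular, and their evaluations at distinct points are transverse to any given countable collection of maps.

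Suppose that for a sequence $\epsilon\to0$ there are stable $(J,\nu)$-holomorphic maps of class $\bd$ with principal component $\Sigma_\epsilon$ satisfying the constraints. They extend to the doubles by reflection, so a subsequence Gromov converges. The limit consists of a $(J,\nu)$-holomorphic map $u_0:\tilde\Sigma\to X$, some trees of spheres, and a tree of spheres and disks attached at each $z_a$. The last tree carries the $a^{th}$ boundary circle and may be constant. The non-constant components of the trees and their conjugates cover real curves $C_1,\dots,C_r$. Since $\mu(C_i)\ge0$,
\[
\mu(d)\ge2c_1(u_0)+\sum_i\mu(C_i).
\]

We count dimensions. Assign each constraint which meets $\bigcup C_i$ to one of the $C_i$. Let $m'$ be the number of indices $a$ with $u_0(z_a)\in\bigcup C_i$. Each of these is a condition of codimension $2n-2$. For the other indices, the tree at $z_a$ is constant, so $u_0(z_a)\in L$. This is a condition of codimension $n$. Let $k'$ be the number of these constant trees which carry a boundary marked point. Each carries only one, because the constraints are distinct, and the codimension is then $2n$ instead of $n$. All other boundary constraints lie on $\bigcup C_i$. The unassigned interior constraints are met by $u_0$, at distinct points other than the $z_a$.

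By \eqref{eq:real}, the configurations $(u_0,C_1,\dots,C_r)$ with these incidences have dimension at most
\begin{multline*}
2n(1-g_0)+\mu(d)+r(n-3)-(n-1)(|\bk|-k'+2l)\\
-nm-(n-2)m'-nk'.
\end{multline*}
By \eqref{eq:dim}, this equals
\[
r(n-3)-(n-2)m'-k'.
\]
It must be non-negative, so $k'=0$. If $n=3$, then also $m'=0$. If $n=2$, then $r=0$, and again $m'=0$. So all the trees at the $z_a$ are constant and carry no boundary marked point. That is,
\begin{equation}\label{eq:triv}
k_a=0,\qquad d_a=0,\qquad a=1,\dots,m.
\end{equation}

Only finitely many classes in the coset of $\bd$ occur. If none satisfies \eqref{eq:triv}, the compactified moduli space is empty for small $\epsilon$. It remains empty after a small generic perturbation. So $N_{\Sigma,\bd,\bk,l}=0$ by Solomon's theorem. This settles the case $n=2$, where \eqref{eq:triv} contradicts $k_a\equiv w_1(d_a)+1$.

Finally, let $n=3$ and suppose that some class in the coset satisfies \eqref{eq:triv}. Then $\bk=0$, and the coset is invariant under permutations of the boundary circles. By \eqref{eq:dim}, $m$ is even. So there is an orientation preserving diffeomorphism $f$ of $\Sigma$ which exchanges two boundary circles and preserves the others. The map $u\mapsto u\circ f$ is a bijection from the solutions for a conformal structure $j$ and a term $\nu$ to the solutions for $f^*j$ and $f^*\nu$.

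The orientation of \cite[Proposition 2.8]{Sol} is that of an ordered direct sum. Its summands are complex, apart from one for each boundary circle, which has index $3$. The bijection transposes two of these odd summands, so it reverses all signs. By Solomon's theorem, $N_{\Sigma,\bd,\bk,l}=-N_{\Sigma,\bd,\bk,l}$.
\end{proof}

\end{document}
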